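\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\Ad}{\mathbb A}\newcommand{\cO}{\mathcal O}\newcommand{\N}{\mathcal N}
\newcommand{\cG}{\mathcal G}\newcommand{\cF}{\mathcal F}\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}\newcommand{\cE}{\mathcal E}\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
\newcommand{\fp}{\mathfrak p}\newcommand{\fP}{\mathfrak P}\newcommand{\fq}{\mathfrak q}
\newcommand{\ff}{\mathfrak f}\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}
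\newcommand{\fm}{\mathfrak m}\newcommand{\one}{\mathbf 1}\newcommand{\ee}{\mathbf e}
\newcommand{\ct}{\mathbin{\lrcorner}}\newcommand{\WA}{{\textstyle\bigwedge^2}A}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Col}{Col}\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Rec}{Rec}\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cw}{cw}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}

\title{Independence of elliptic $\fp$-units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an imaginary quadratic field, $\fp$ a prime of $k$ above a non-split rational prime $p$, and $L/k$ a finite abelian extension in which $\fp$ splits completely. Bley and Hofer constructed a pair of elliptic $\fp$-units in $L$ and computed their valuations. We compute their entire local components, up to torsion, from rational functions on a supersingular elliptic curve. For odd $p$ we deduce that the $\chi$-components of the two $\fp$-units are linearly independent for all but finitely many characters $\chi$ with a given set of ramified primes. For $p\ge5$ we determine, for these $\chi$, the exact $p$-adic size of their valuations and of their regulator. In particular, if $\chi$ has order prime to $p$, the pair is a basis of the $\chi$-part of the group of all $\fp$-units. No condition on the class number is needed.
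\end{abstract}

\noindent{\bf MS Classification 2020:} 11R27, 11G16, 11R23

\section{Introduction}

Solomon \cite{So} used Hilbert's Theorem 90 to extract a $p$-unit from the cyclotomic units of a $\Z_p$-tower, and he computed its valuations. Results of this kind make it possible to descend from a main conjecture to the equivariant Tamagawa number conjecture when there are trivial zeros. The analogue over an imaginary quadratic field $k$ is due to Bley \cite{Bl} for split $p$ and to Bley and Hofer \cite{BH} for non-split $p$.

Let $p$ be non-split, let $\fp$ be the prime above it, and let $L/k$ be a finite abelian extension with group $G$ in which $\fp$ splits completely. The construction of \cite{BH} attaches an element $\kappa_\lambda\in\cO_L[1/p]^\times\otimes\Z_p$ to each direction $\lambda$ in the $\Z_p^2$-extension of $k$. A choice of basis thus gives a pair $\kappa_1,\kappa_2$. The main theorem of \cite{BH} expresses their valuations through the logarithm of an elliptic unit $\varepsilon$. It assumes $p\nmid h_k$ and, apart from some special cases, $p\ge5$. Bullach and Hofer \cite{BuH} later proved the Iwasawa-theoretic Mazur--Rubin--Sano conjecture for elliptic units without these restrictions. For $p>3$, Bullach and Burns \cite{BB} proved the relevant equivariant Tamagawa number conjecture, which implies the Mazur--Rubin--Sano conjecture at finite level \cite{BKS}.

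These results do not say whether $\kappa_1$ and $\kappa_2$ are independent. For a character $\chi\neq1$ of $G$, the $\chi$-part of the $\fp$-units has rank two, and the valuations see only a quotient of rank one. The Mazur--Rubin--Sano formula reduces independence to the non-vanishing of a $2\times2$ determinant of linear forms in $p$-adic logarithms. This is a problem of four exponentials type. The known transcendence theorems (see \cite[\S2]{Ma}) show only that the matrix has rank at least one.

We prove the independence for almost all $\chi$ with given ramification, in an exact form. Here is the result for $p\ge5$; the general statement is Theorem \ref{main}. Let $A\simeq\Z_p^3$ be the pro-$p$ completion of $k_\fp^\times$ modulo torsion. Both $\lambda$ and the valuation $v$ are linear forms on $A$, and $\ct$ denotes contraction. A prime $\fP\mid\fp$ of $L$ gives an embedding $j_\fP\colon L\to k_\fp$. For a character $\chi$ of conductor $\ff_\chi$ put
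\begin{equation}\label{mu}
\mu(\chi):=\sum_{\fq\mid\ff_\chi,\ \fq\text{ non-split in }k/\Q}\ \min_{x\in k_\fq^\times}\ord_p(\chi(x)-1).
\end{equation}
This is $0$ if $\chi$ has order prime to $p$. Let $\cE(\chi)$ be the Euler factor \eqref{euler} which comes from the auxiliary ideals in the construction.

\begin{mainthm}
Let $p\ge5$. There are elements $\xi_\fP\in\WA$, given by formula \eqref{xiP} in terms of functions on a supersingular elliptic curve, such that
\[
j_\fP(\kappa_\lambda)=\lambda\ct\xi_\fP,\qquad j_\fP(\varepsilon)=v\ct\xi_\fP .
\]
Let $S$ be a finite set of primes. Apart from finitely many exceptions, which depend only on $k$, $p$ and $S$, every character $\chi$ of $G$ unramified outside $S$ satisfies
\[
\ord_p\Big(\sum_{\sigma\in G}\chi(\sigma)\rho(\xi_{\sigma\fP})\Big)=\ord_p\cE(\chi)+\mu(\chi)
\]
for all surjective linear forms $\rho\colon\WA\to\Z_p$. If such a $\chi$ has order prime to $p$ and $\cE(\chi)$ is a unit, then $\kappa_1,\kappa_2$ give a basis of the $\chi$-part of $\cO_L[1/p]^\times\otimes\Z_p$.
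\end{mainthm}

The theorem of \cite{BH} describes two of the three coordinates of $\xi_\fP$. The third one is the regulator of the pair. The mere existence of $\xi_\fP$ is essentially contained in \cite{BuH}. What is new is the formula for it and the non-vanishing which follows from that formula.

\begin{remark}
One expects the regulator to be non-zero for every $\chi\ne1$. We do not prove this, and our finite exceptional set is not effective. The formula for $\xi_\fP$ holds for all $p$, but our non-vanishing results do not cover $p=2$.
\end{remark}

The proof has three steps. In Section \ref{local} we refine the pairing of Seiriki used in \cite[\S3]{BH} to a symbol with values in $\WA$. It depends only on the reduction of a Coleman power series. This turns the regulator, which is quadratic in logarithms, into a single sum of values of one function on a definite quaternion algebra. In Section \ref{qexp} we show by a $q$-expansion argument that this function is non-zero modulo $p$. In Sections \ref{dyn} and \ref{proof} we pass from the function to the character sums.

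The last step follows the method of Vatsal \cite{Va} and Cornut--Vatsal \cite{CV}, which rests on Ratner's theorems. The trace argument in it goes back to Washington \cite{Wa} and, for several primes, to Friedman \cite{Fr}. To treat several primes at once we use the linearization idea of Dani and Margulis \cite{DM}. Local terms like those in \eqref{mu} occur in the work of Finis \cite{Fi} and Hsieh \cite{Hs} on Hecke $L$-values.

\paragraph{Notation}
We put $H:=k_\fp$ and write $e$ for its ramification index over $\Q_p$. We fix $\Q^c\subset\mathbb C$ and $\iota\colon\Q^c\to\Q_p^c$, and normalize $\ord_p(p)=1$. Norms are denoted by $\N$, and $k(\fm)$ is the ray class field modulo $\fm$. Reciprocity maps send uniformizers to arithmetic Frobenius elements. Galois characters take values in $\Q_p^c$ and are also regarded as characters of the finite ideles $\hat k^\times$. For a rational prime $q$ we put $k_q:=k\otimes\Q_q$ and $\cO_q:=\cO_k\otimes\Z_q$. We write $\Ad$ for the finite adeles of $\Q$ and $\Ad^p$ for their prime-to-$p$ part.

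The group $A$ is written additively. For linear forms $\lambda,\lambda'$ on $A$ we put $\lambda\ct(x\wedge y):=\lambda(x)y-\lambda(y)x$ and $(\lambda\wedge\lambda')(\xi):=\lambda'(\lambda\ct\xi)$.

\section{Formulation of the Main Theorem}

Throughout, $p$ is non-split in $k$ and $\fp$ splits completely in $L$.

\subsection{Elliptic units}\label{ell}

Let $\Lambda\subset\mathbb C$ be an $\cO_k$-lattice and $\fa$ an integral ideal prime to $6$. Robert's function $\psi(z;\Lambda,\fa)$ has divisor $\N\fa\cdot(0)-\sum_{t\in\fa^{-1}\Lambda/\Lambda}(t)$ on $\mathbb C/\Lambda$. It is unchanged when $z$ and $\Lambda$ are scaled together. We use the following facts; see \cite[\S2]{Bl} and \cite[II.2]{dS}.

For an integral ideal $\fm\ne1$ prime to $\fa$, the number $\psi_\fm:=\psi(1;\fm,\fa)$ lies in $k(\fm)$. It is a unit outside $\fm$, and a global unit if $\fm$ has two distinct prime factors. If $\fc$ is integral and prime to $6\fm\fa$, its Artin symbol $\sigma_\fc$ sends $\psi_\fm$ to $\psi(1;\fc^{-1}\fm,\fa)$.

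Fix a multiple $\ff$ of the conductor of $L$ such that $\fp\nmid\ff$ and $\cO_k^\times$ injects into $(\cO_k/\ff)^\times$. Fix $\fa$ prime to $6\ff p$. The sequence $\boldsymbol\psi:=(\psi_{\ff p^n})_{n\ge1}$ is norm-coherent, and its norm to $k(\ff)$ is $\psi_\ff^{1-\sigma_\fp^{-1}}$. We put $\varepsilon:=\N_{k(\ff)/L}\psi_\ff$.

\subsection{Construction of elliptic $\fp$-units}

Let $k_\infty/k$ be the $\Z_p^2$-extension and $\Gamma$ the decomposition group of $\fp$ in it. The reciprocity map identifies $\Hom(\Gamma,\Z_p)$ with the group of linear forms $\lambda$ on $A$ such that $\lambda(p)=0$. The field $k_\infty^\Gamma$ is unramified over $k$. Hence $L_0:=Lk_\infty^\Gamma$ lies in $k(\ff)$. Moreover $\fp$ splits completely in $L_0$ and $\Gal(Lk_\infty/L_0)=\Gamma$.

Let $\lambda\colon\Gamma\to\Z_p$ be surjective and choose $\gamma$ with $\lambda(\gamma)=1$. Let $L_{\lambda,n}\subset Lk_\infty$ be the fixed field of $\lambda^{-1}(p^n\Z_p)$. The norm of $\boldsymbol\psi$ to $L_{\lambda,n}$ is a unit of norm $1$ over $L_0$. By Hilbert's Theorem 90 it equals $\beta_n^{\gamma-1}$ for some $\beta_n\in L_{\lambda,n}^\times$.

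\begin{definition}
We put $\kappa_\lambda:=(\N_{L_{\lambda,n}/L}\beta_n)_n\in\varprojlim_n L^\times/(L^\times)^{p^n}$.
\end{definition}

The argument of \cite[\S2.2]{BH} shows that this is well defined and lies in $\cO_L[1/p]^\times\otimes\Z_p$. It uses only that we have norm-coherent units in a $\Z_p$-extension. If $p\nmid h_k$, then $L_0=L$, and $\kappa_i$ of \cite{BH} is $\kappa_\lambda$ for the form with $\lambda(\gamma_i)=0$ and $\lambda(\gamma_j)=1$.

\subsection{Statement of the Main Theorem}

Let $\fP_\iota$ be the prime of $L$ defined by $\iota$. For a character $\chi$ of $G$ put
\begin{equation}\label{euler}
\cE(\chi):=(\N\fa-\chi(\fa))\prod_{\fq\mid\ff,\ \fq\nmid\ff_\chi}(1-\chi(\fq)^{-1}).
\end{equation}
For a finite set $S$ of rational primes different from $p$, let $\cX_S$ be the set of finite order characters of $\Gal(\Q^c/k)$ which are unramified outside $S$ and satisfy $\chi(\fp)=1$. It is infinite if $S\neq\emptyset$. For inert $p$ it contains all ring class characters unramified outside $S$.

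\begin{theorem}\label{main}
The elements $\xi_\fP\in\WA$ of \eqref{xiP} have the following properties.
\begin{enumerate}[label=\alph*)]
\item In $A$ one has $j_\fP(\kappa_\lambda)=\lambda\ct\xi_\fP$ for all $\lambda$, and $j_\fP(\varepsilon)=v\ct\xi_\fP$.
\item For a ramified character $\chi$ of $G$ one has $\sum_{\sigma\in G}\chi(\sigma)\xi_{\sigma\fP_\iota}=\cE(\chi)\Xi(\chi)$, where $\Xi(\chi)\in\WA\otimes\Q_p^c$ does not depend on $L$, $\ff$ or $\fa$.
\item Let $p$ be odd. For all but finitely many $\chi\in\cX_S$ and all surjective $\rho\colon\WA\to\Z_p$ one has $\rho(\Xi(\chi))\ne0$ and, if $H\ne\Q_3(\zeta_3)$,
\[
\ord_p\rho(\Xi(\chi))=\mu(\chi).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part a) gives $v_\fP(\kappa_\lambda)=-\lambda(j_\fP(\varepsilon))$. This is the main theorem of \cite{BH}, whose map $\chi_{\rm ell}\circ\rec_H$ is inversion. Part c) with $\rho=\lambda\wedge v$ gives the exact size of the $\chi$-part of both sides of that formula.
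\end{remark}

Let $\lambda_1,\lambda_2$ be a basis of $\Hom(\Gamma,\Z_p)$ and put $\kappa_i:=\kappa_{\lambda_i}$. Define the $G$-linear map
\[
\Rec\colon\cO_L[1/p]^\times\otimes\Z_p\to\Z_p[G]^2,\qquad x\mapsto\Big(\sum_{\sigma\in G}\lambda_i(j_{\sigma\fP_\iota}(x))\,\sigma\Big)_{i=1,2}.
\]

\begin{corollary}
Let $p$ be odd and let $\chi\in\cX_S$ be a character of $G$ outside the finite exceptional set.
\begin{enumerate}[label=\alph*)]
\item If $\cE(\chi)\ne0$, the $\chi$-components of $\kappa_1,\kappa_2$ form a basis of $e_\chi(\cO_L[1/p]^\times\otimes\Q_p^c)$, and $\Rec$ is injective on this space.
\item Suppose that $H\ne\Q_3(\zeta_3)$, that $\chi$ has order prime to $p$, and that $\cE(\chi)$ is a unit. Write $G=G'\times P$ with $P$ the Sylow $p$-subgroup. Then $\kappa_1,\kappa_2$ give a $\Z_p[\chi][P]$-basis of the $\chi|_{G'}$-part of $\cO_L[1/p]^\times\otimes\Z_p[\chi]$.
\end{enumerate}
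\end{corollary}

\begin{proof}
By the theorem, $\Rec(\kappa_1)=(0,\theta)$ and $\Rec(\kappa_2)=(-\theta,0)$ for some $\theta\in\Z_p[G]$ with $\chi(\theta)=\cE(\chi)\cdot(\lambda_1\wedge\lambda_2)(\Xi(\chi))$. In a) this number is non-zero and the space has dimension two. In b) it is a unit, so $\theta$ is a unit of the local ring $\Z_p[\chi][P]$. Thus $\Rec$ maps the module in question onto $\Z_p[\chi][P]^2$. This module has rank $2|P|$ over $\Z_p[\chi]$, and it is torsion-free because $\zeta_p\notin H$. So the map is an isomorphism.
\end{proof}

The conditions on $\cE(\chi)$ can always be met. Take for $L$ the field cut out by $\chi$ and for $\ff$ a power of $\ff_\chi$. In a) any $\fa\ne1$ will do. In b) take a prime $\fa$ which splits completely in $L$ but not in $L(\zeta_p)$.

\section{Computing the symbol of a Coleman power series}\label{local}

\subsection{Definition and basic properties of the symbol}

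For an algebraic extension $K/H$ let $\cG_K$ be its absolute Galois group and $\cG_K'$ the closed commutator subgroup. Local class field theory gives a surjection $\cG_H\to A$.

\begin{lemma}
There is a unique continuous homomorphism $\cl\colon\cG_H'\to\WA$ such that $\cl(\sigma\tau\sigma^{-1}\tau^{-1})=\sigma\wedge\tau$. It is surjective and invariant under conjugation.
\end{lemma}

\begin{proof}
Only existence needs proof. A continuous character $\WA\to\Q_p/\Z_p$ has the form $x\wedge y\mapsto b(x,y)-b(y,x)$ with $b$ bilinear. By Tate's theorem $H^2(\cG_H,\Q_p/\Z_p)=0$ \cite[\S6]{Se1}, there is a continuous $t$ with $b(\sigma,\tau)=t(\sigma\tau)-t(\sigma)-t(\tau)$. We have $t(\sigma\tau)=t(\sigma)+t(\tau)$ whenever $\sigma\in\cG_H'$. So $t$ is a character on $\cG_H'$, and its value on a commutator is $t(\sigma\tau)-t(\tau\sigma)=b(\sigma,\tau)-b(\tau,\sigma)$. Pontryagin duality now gives $\cl$.
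\end{proof}

\begin{definition}
Let $K/H$ be an abelian extension containing $Hk_\infty$. Let $u=(u_{K'})$ be a norm-coherent family in its finite subextensions with $u_H=1$. Then $\rec(u)\in\cG_K/\cG_K'$ lies in $\cG_H'/\cG_K'$. The image of $\cG_K$ in $A$ has rank at most one, so $\cl$ kills $\cG_K'$. The \emph{symbol} of $u$ is $\xi(u):=\cl(\rec(u))$.
\end{definition}

The symbol is a continuous Galois-invariant homomorphism. It is unchanged when $u$ is replaced by its norm to a smaller field containing $Hk_\infty$.

\begin{proposition}\label{h90}
Let $\lambda\colon A\to\Z_p$ be surjective and suppose that the fixed field $K'$ of $\lambda^{-1}(p^n\Z_p)$ lies in $K$. Write $u_{K'}=\beta^{\gamma-1}$ with $\beta\in K'^\times$, $\gamma\in\cG_H$ and $\lambda(\gamma)=1$. Then $\N_{K'/H}\beta\equiv\lambda\ct\xi(u)\pmod{p^nA}$.
\end{proposition}

\begin{proof}
Let $\tau\in\cG_{K'}$ lift $\rec_{K'}(\beta)$. Then $\rec(u)\equiv\gamma\tau\gamma^{-1}\tau^{-1}$ modulo $\cG_{K'}'$. Since $\lambda(\cG_{K'})\subset p^n\Z_p$, we have $\lambda\ct\cl(\cG_{K'}')\subset p^nA$. Therefore $\lambda\ct\xi(u)\equiv\lambda\ct(\gamma\wedge\tau)\equiv\tau$. The image of $\tau$ in $A$ is $\N_{K'/H}\beta$.
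\end{proof}

\subsection{Relative Lubin--Tate groups and Coleman power series}

We refer to \cite[I.1--I.3]{dS} and \cite[\S3.2]{BH} for the theory used here. Let $H^{(d)}/H$ be unramified of degree $ed$, and let $\varphi$ be the Frobenius over $H$. The residue field of $H^{(1)}$ is $\F:=\F_{p^2}$. Let $\cF$ be a Lubin--Tate group relative to $H^{(1)}/H$ attached to the element $p$. Relative to $H^{(d)}/H$ it is attached to $p^d$. The field $H_n^{(d)}:=H^{(d)}(\cF[p^n])$ has norm group $p^{d\Z}(1+p^n\cO_H)$.

On the reduction $\bar\cF$ we have $[p](T)=T^{p^2}$. The same holds for the Honda law, the reduction of the law with logarithm $\sum_i T^{p^{2i}}/p^i$. An isomorphism between the two commutes with $[p]$ and is therefore defined over $\F$. After a change of coordinate we may assume that $\bar\cF$ is the Honda law. Then $\bar\cF(x,y)\equiv x+y$ modulo degree $p^2$, and $dT$ is an invariant differential. The ring $\End(\bar\cF)$ is the maximal order $\cO_D$ of the quaternion division algebra $D\supset H$ over $\Q_p$. It is generated by $\Pi(T)=T^p$ and the maps $aT$ with $a\in\F$.

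For $\delta\in\cO_D$ with leading term of degree $p^m$, and $h\in1+T\F_p^c[[T]]$, put
\[
h|\delta:=(h\circ\delta)^{1/p^m}.
\]
This extends to a right action of $D^\times$. The element $p$ acts on coefficients as the inverse Frobenius over $\F$, so its fixed group is $M:=1+T\F[[T]]$.

Fix a generator $(t_n)$ of the Tate module of $\cF$, with $t_n\in\cF[p^n]$, and put $\cU^{(d)}:=\varprojlim_n\cO^\times_{H_n^{(d)}}$. The Coleman series $\Col_u\in\cO_{H^{(d)}}[[T]]^\times$ of $u\in\cU^{(d)}$ satisfies $\Col_u(t_n)=u_n$ whenever $d\mid n$. By Weierstrass preparation this characterizes it among integral series over any complete discretely valued extension. In particular, the norms $\cU^{(d')}\to\cU^{(d)}$ correspond to norms of series. One has
\begin{equation}\label{bottom}
u_{H^{(d)}}=\Col_u(0)^{1-\varphi^{-1}},
\end{equation}
so $u_H=1$ and $\xi(u)$ is defined. Reduction of $\Col_u$ gives a topological isomorphism $\cU^{(1)}\simeq\F[[T]]^\times$; see \cite{Co,Wi}. We may thus regard $\xi$ as a homomorphism on $M$.

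\begin{proposition}\label{symb}
\begin{enumerate}[label=\alph*)]
\item The map $\xi\colon M\to\WA$ is surjective and $H^\times$-invariant.
\item For $u\in\cU^{(d)}$ one has $v\ct\xi(u)=\N_{H^{(d)}/H}\Col_u(0)$.
\end{enumerate}
\end{proposition}

Part b) is a form of Seiriki's theorem \cite[\S3.4]{BH}.

\begin{proof}
a) An element of $\cG_H'$ lies in the inertia group of every $H_n^{(1)}$. So it represents $\rec(u)$ for some $u\in\cU^{(1)}$, which gives surjectivity.

For $x\in\cO_H^\times$, the automorphism $\rec_H(x^{-1})$ replaces $\Col_u$ by $\Col_u\circ[x]$. Next let $\sigma\in\cG_H$ lift $\varphi$. There is an isomorphism $h\colon\cF\to\cF^\varphi$ with $h(t_n)=\sigma t_n$, and so $\Col_{\sigma u}=\Col_u^\varphi\circ h$. The Lubin--Tate series $\cF\to\cF^\varphi$ equals $h\circ[x]$ for some uniformizer $x$ of $H$, and it reduces to $T^{\N\fp}$. Hence $\overline{\Col}_{\sigma u}|x=\overline{\Col}_u$. Galois invariance of $\xi$ now gives invariance under $H^\times$.

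b) Norms of units are surjective in unramified extensions. By compactness $u$ is the norm of some $\tilde u\in\cU^{(dp^n)}$. Apply Proposition \ref{h90} to $\tilde u$ with $\lambda=v$. By \eqref{bottom} we may take $\beta=\N_{H^{(dp^n)}/K'}\Col_{\tilde u}(0)^{\varphi^{-1}}$. This proves the claim modulo $p^n$ for every $n$.
\end{proof}

\subsection{Translates of a character of $M$}

For a power series $h$ with $h(0)=1$, let $\cw(h)$ be the coefficient of $T^{p-2}$ in $h'/h$.

\begin{proposition}\label{socle}
Let $p$ be odd and let $\eta\colon M\to\F_p$ be a non-zero continuous homomorphism which is invariant under $\mu_{p-1}\subset\Z_p^\times$. Then the span of the $D^\times$-translates of $\eta$ contains $\Tr_{\F/\F_p}(\alpha\cw)$ for every $\alpha\in\F$.
\end{proposition}

\begin{proof}
Put $D_m:=1+\Pi^m\cO_D$. The $D_1$-translates of $\eta$ span a finite space, and $D_1$ is a pro-$p$ group. So we may assume that $\eta$ is $D_1$-invariant.

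The pairing $\Tr_{\F/\F_p}\operatorname{Res}(f\,dh/h)$ identifies the continuous homomorphisms $M\to\F_p$ with $\F((T))$ modulo $\F[[T]]$ and the elements $b^p-b$ \cite[XIV.5]{Se2}. It is compatible with substitutions. Thus $\eta$ has a unique representative $f=\sum_{0<i\le j,\ p\nmid i}a_iT^{-i}$ with $a_j\ne0$. Invariance under $\mu_{p-1}$ forces $a_i=0$ unless $p-1\mid i$. Put $J:=j+1$ and $r:=\ord_pJ$.

\medskip\noindent{\bf Claim 1:} For $\delta\in D_1$ the pole order of $f'\circ\delta-f'$ is at most $J/p$.

We have $f\circ\delta-f\equiv b^p-b$ modulo $\F[[T]]$ for some $b$. The left side has pole order at most $J-p$, so $b$ has pole order at most $J/p-1$. Now differentiate, and note that $\delta'=1$ because $\delta$ preserves $dT$.

\medskip\noindent{\bf Claim 2:} $J=p^r$.

For $0\le s\le r$, let $n_s$ be the largest $n$ with $\ord_pn=s$ such that $T^{-n}$ occurs in $f'$. Put $n_s=-\infty$ if there is none. Then $n_r=J$. For $\delta=1+a\Pi^m$ with $a\in\F$, and $\ord_pn=s$, we have
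\[
T^{-n}\circ\delta-T^{-n}=-np^{-s}a^{p^s}\,T^{-n+(p^m-1)p^s}+\text{higher terms}.
\]
Put $w_m:=\max_s(n_s-(p^m-1)p^s)$ and let $I_m$ be the set of $s$ attaining the maximum. Exponents $n$ with $\ord_pn>r$ contribute only poles of order less than $w_m$. So the coefficient of $T^{-w_m}$ in $f'\circ\delta-f'$ is $\sum_{s\in I_m}\alpha_sa^{p^s}$, with all $\alpha_s\ne0$.

If this vanishes for all $a\in\F$, then $I_m$ contains two elements of the same parity, and so $\min I_m\le\max I_m-2$. The definition of $I_m$ also gives $\max I_{m+1}\le\min I_m$. Hence there is a first $m_0$ for which the coefficient does not vanish identically, and $\min I_m\le r-2m$ for $m<m_0$. For these $m$,
\[
w_{m+1}\ge w_m-(p^{m+1}-p^m)p^{r-2m}=w_m-(p-1)p^{r-m}.
\]
Since $w_1\ge J-(p-1)p^r$, we get $w_{m_0}>J-p^{r+1}$. Claim 1 now gives $J/p^r<p^2/(p-1)<2p-1$. But $J/p^r$ is prime to $p$ and congruent to $1$ modulo $p-1$. So it equals $1$.

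\medskip\noindent{\bf Claim 3:} $r=1$.

By invariance, $\delta\mapsto\eta(\delta(T)/T)$ is a homomorphism $D_1\to\F_p$. As $j=p^r-1$, it is trivial on $D_{r+1}$ and non-trivial on $D_r$. Commutators of $D_1$ with $D_2$ generate $D_3/D_4$. For $r\ge4$, the $p$-th powers of $D_{r-2}$ generate $D_r/D_{r+1}$. Therefore $r\le2$.

Suppose $r=2$ and put $Y:=T^{1-p}$. Then $f$ is a polynomial in $Y$ of degree $p+1$. For $\delta=1+a\Pi$ we have $\delta(T)\equiv T(1+a/Y)$ modulo $T^{p^2}$. So the polar part of $f\circ\delta-f$ is a polynomial in $Y$ of degree at most $p$, and its coefficient of $Y^p$ is $a_ja$. Its coefficient of $Y$ is a polynomial $P(a)$ of degree less than $p$, because $\binom{1-p^2}{p}\equiv0\pmod p$. Invariance gives $a_j^pa^p+P(a)=0$ for all $p^2$ elements $a\in\F$, which is impossible.

\medskip
We have shown that $\eta=\Tr(a_{p-1}\cw)$. The substitution $T\mapsto aT$ multiplies $\cw$ by $a^{p-1}$, and these elements span $\F$ over $\F_p$.
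\end{proof}

\subsection{The symbol of the elliptic units}

Let $E=\mathbb C/\cO_k$, with a model over a number field having good reduction above $p$. Its reduction $\bar E/\F_p^c$ is supersingular. Over the integers of a suitable complete discretely valued field there is an $\cO_H$-linear isomorphism $\hat E\simeq\cF$ \cite[I.1.6, II.1.10]{dS}. We fix one and take $t_n$ to be the point $p^{-n}$.

Put $V:=k\otimes\Ad^p$, and write $\hat\Lambda$ for the closure in $V$ of a fractional ideal $\Lambda$. Then $\bar E(\F_p^c)=V/\hat\cO_k$. The algebra $B:=\End(\bar E)\otimes\Q$ is a definite quaternion algebra containing $k$. We have $B\otimes\Q_p=D$ and $B\otimes\Ad^p=\End(V)$.

For a ring $R\subset\Q_p^c$, let $\cS(R)$ be the module of locally constant compactly supported functions $\phi\colon V\to R$ with $\phi(0)=0$ and integral $0$. Let $\phi\in\cS(\Z)$. For a suitable integer $N$ prime to $p$, the function $\phi\circ N$ is a divisor of degree $0$ on $\bar E$. All points of $\bar E(\F_p^c)$ have order prime to $p$. So $m\cdot(\phi\circ N)=\operatorname{div}h$ for some $m$ prime to $p$ and some function $h$ with $h(0)=1$. Expanding at the origin, we define
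\[
\Theta(\phi):=(h\circ[N^{-1}])^{1/m}\in1+T\F_p^c[[T]].
\]
This is a homomorphism and does not depend on $N$ or $m$. Pulling back a divisor by an isogeny multiplies its multiplicities by the inseparable degree. Therefore
\begin{equation}\label{equiv}
\Theta(\phi\circ\beta)=\Theta(\phi)|\beta\qquad(\beta\in B^\times).
\end{equation}
In particular $\Theta(\phi)\in M$ if $\phi\circ p=\phi$. In general, choose $d$ with $\phi\circ p^d=\phi$ and put
\[
I(\phi):=\frac1d\,\xi\Big(\Theta\Big(\sum_{i=0}^{d-1}\phi\circ p^i\Big)\Big).
\]
This extends to a linear map $I\colon\cS(\Q_p^c)\to\WA\otimes\Q_p^c$. It is $k^\times$-invariant by \eqref{equiv} and Proposition \ref{symb} a).

Each prime of $k(\ff)$ above $\fp$ is totally ramified in $k(\ff p^\infty)$, and $\boldsymbol\psi$ has a symbol at it. We define $\xi_\fP$ to be the sum of these symbols over the primes above $\fP$.

Let $\fc$ run through integral ideals prime to $6\ff\fa p$ which represent the ray classes modulo $\ff$. Let $c$ and $a$ be ideles generating $\fc$ and $\fa$, with component $1$ at all other primes. Put $\phi_0:=\N\fa\cdot\one_{1+\hat\ff}-\one_{1+\hat\ff}\circ a$.

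\begin{proposition}\label{formula}
One has $v\ct\xi_\fP=j_\fP(\varepsilon)$ and, for $\sigma\in G$,
\begin{equation}\label{xiP}
\xi_{\sigma^{-1}\fP_\iota}=\frac1e\sum_{\fc:\ \sigma_\fc|_L=\sigma}I(\phi_0\circ c).
\end{equation}
\end{proposition}

\begin{proof}
Choose a positive integer $N\in\ff$ prime to $p$, and $d$ with $p^d\equiv1\pmod N$. Let $K_n$ be the completion of $\iota k(\ff p^n)$ and put $f_0:=[K_0:H]$. By class field theory $H_n^{(d)}=K_nH^{(d)}$, and this field has degree $ed/f_0$ over $K_n$. So $w:=\iota(\boldsymbol\psi^{\sigma_\fc})$ also defines an element $u\in\cU^{(d)}$, and $\xi(u)=(ed/f_0)\xi(w)$.

The function $h(z):=\psi(Nz;\fc^{-1}\ff,\fa)$ is a rational function on $E$ over $\Q^c$, and $u_n=h(N^{-1}p^{-n})$. Let $P$ be the point $N^{-1}$. If $d\mid n$, then $N^{-1}p^{-n}=P+[N^{-1}]t_n$ on $E$. The divisor of $h$ consists of points of order prime to $p$ which differ from $P$. Also $h(P)=\psi_\ff^{\sigma_\fc}$ is a unit above $p$. Hence $h(P+[N^{-1}]T)$ is an invertible integral power series, and it must be $\Col_u$.

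Its reduction is a constant multiple of $\Theta(\phi)$, where $\phi$ is the divisor of $z\mapsto\psi(1+z;\fc^{-1}\ff,\fa)$. Since $c$ and $a$ lie in $1+\hat\ff$, we have $\phi=\phi_0\circ(-c)$. Taking the norm to $\cU^{(1)}$ gives $\xi(u)=d\,I(\phi_0\circ c)$. With Proposition \ref{symb} b) we obtain
\[
\xi(w)=\frac{f_0}e\,I(\phi_0\circ c),\qquad v\ct\xi(w)=\N_{K_0/H}\,\iota(\psi_\ff^{\sigma_\fc}).
\]
Each prime of $k(\ff)$ above $\sigma^{-1}\fP_\iota$ is defined by $\iota\sigma_\fc$ for exactly $f_0$ of the classes in \eqref{xiP}. Both assertions follow by summation.
\end{proof}

\section{Auxiliary results on the quaternion algebra}

Put $\hat B:=B\otimes\Ad$ and $X:=B^\times\backslash\hat B^\times$. The group $B^\times$ is discrete in $\hat B^\times$ and $X$ is compact. The fibres of $\Nrd\colon X\to\Ad^\times/\Q_{>0}$ are the orbits of the norm one group $\hat B^1$. By strong approximation, for $q\ne p$ every orbit of $\SL(k_q)\simeq\SL_2(\Q_q)$ is dense in its fibre. See \cite{Vo} for these facts.

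\subsection{Non-vanishing modulo $p$}\label{qexp}

Let $p$ be odd and let $\rho\colon\WA\to\Z_p$ be surjective. Let $R$ be the valuation ring of a finite extension of $\Q_p$, with uniformizer $\varpi$. Let $\omega\colon\Ad^\times/\Q^\times\Q_p^\times\to R^\times$ be a character of finite order, with local components $\omega_q$.

We consider functions $\phi=\bigotimes_{q\ne p}\phi_q\in\cS(R)$ with $R$-valued factors, where $\phi_q=\one_{\cO_q}$ for almost all $q$ and $\phi_q\circ z=\omega_q(z)\phi_q$ for $z\in\Z_q^\times$. Such a $\phi$ is invariant under $-1$ and $p$, so $\Theta(\phi)\in M\otimes R$. By \eqref{equiv},
\[
F_\phi(b):=\rho\,\xi\big(\Theta(\phi\circ b^{-1})|b_p\big)
\]
is a continuous function $X\to R$. It is right $H^\times$-invariant. For $c\in\hat k^\times$, $g\in\GL(V)$ and $z\in\Ad^\times=\Q^\times\hat\Z^\times$ we have
\begin{equation}\label{Fprop}
F_\phi(c)=\rho I(\phi\circ c^{-1}),\qquad F_\phi(xg)=F_{\phi\circ g^{-1}}(x),\qquad F_\phi(xz)=\omega(z)^{-1}F_\phi(x).
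\end{equation}

Fix a character $\ee$ of $\Ad^p$ with kernel $\prod_{q\neq p}\Z_q$, and give each $\Z_q$ volume $1$. For an $\Ad^p$-basis $e_1,e_2$ of $V$ put
\[
W_q:=\sum_{i\in\Z}\omega_q(q)^{-i}\int_{\Q_q}\phi_q(q^i(e_1+se_2))\,\ee(s)\,ds.
\]
The sum is finite, and $W_q=1$ for almost all $q$.

\begin{proposition}\label{nonzero}
If all $W_q$ are $p$-adic units for some basis, then $F_\phi\not\equiv0\pmod\varpi$.
\end{proposition}

\begin{proof}
Suppose that $F_\phi\equiv0$. Embed $R/\varpi$ in $\F_p^c$ and extend $\cw$ linearly. By Proposition \ref{symb} a) we can apply Proposition \ref{socle} to $\rho\xi$ modulo $p$. It gives
\begin{equation}\label{cwzero}
\cw(\Theta(\phi\circ g))=0\qquad\text{for all }g\in\GL(V).
\end{equation}

Choose positive integers $N_0$ and $N\ge3$ prime to $p$ such that $\tilde\phi(x_1,x_2):=\phi(N_0x_1e_1+N_0x_2e_2)$ is the extension by zero of a function on $(N^{-1}\Z/\Z)^2$. Consider an elliptic curve $E'$ in characteristic $p$ with a level structure $\alpha\colon(N^{-1}\Z/\Z)^2\simeq E'[N]$ and a generator $\partial$ of its invariant derivations. Put
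\[
\mathsf f(E',\alpha,\partial):=\frac1N\Big(\sum_{x\ne0}\tilde\phi(x)\,\partial^{p-2}\frac{\partial h_x}{h_x}\Big)(0),\qquad\operatorname{div}h_x=N(\alpha x)-N(0).
\]
The sum is regular at $0$ because $\sum\tilde\phi(x)=0$. So $\mathsf f$ is a modular form over $\F_p^c$ of level $N$ and weight $p-1$.

Take the Tate curve with coordinate $w$, with $\partial=w\,d/dw$ and $\alpha(x)=\mathsf q^{x_1}\ee(x_2)$. Up to a constant and a power of $w$, a function on it is the product of the factors $1-\mathsf q^{x_1}\ee(x_2)/w$ for $x_1>0$ and $1-\mathsf q^{-x_1}\ee(-x_2)w$ for $x_1\le0$, with the multiplicities given by its divisor. As $\tilde\phi$ is even, we find
\[
\mathsf f=\text{const}-2\sum_{0<x_1\in N^{-1}\Z}\ \sum_{x_2\in N^{-1}\Z/\Z}\ \sum_{y\ge1}y^{p-2}\,\tilde\phi(x_1,x_2)\,\ee(x_2y)\,\mathsf q^{x_1y}.
\]
The same formula shows that $\mathsf f$ is holomorphic at every cusp.

In the coefficient of $\mathsf q^1$, write the sum over $x_2$ as an integral over $\Ad^p$. We may let $y$ run through all positive rationals prime to $p$, since the integral vanishes for $y\notin\Z$. Substitute $s=x_2y$ and $z=N_0/y$, so that $dx_2=y\,ds$. As $y^{p-1}\equiv1$, the coefficient becomes
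\[
-2\sum_z\int_{\Ad^p}\phi(z(e_1+se_2))\,\ee(s)\,ds=-2\prod_qW_q\neq0.
\]
The factorization uses $\omega(z)=1$.

On the other hand, every supersingular $E'$ is isogenous to $\bar E$ by an isogeny of degree prime to $p$. So the value of $\mathsf f$ at a supersingular point is a multiple of $\cw(\Theta(\phi\circ g))$ for some $g$, and it vanishes by \eqref{cwzero}. The Hasse invariant has weight $p-1$ and $q$-expansion $1$. Its zeros are the supersingular points, and they are simple \cite[12.4]{KM}. Thus $\mathsf f$ is a constant multiple of it on each component of the modular curve. This contradicts the computation above.
\end{proof}

\subsection{Density of translated torus orbits}\label{dyn}

We use the following consequence of Ratner's orbit closure theorem \cite{Ra}.

\begin{theorem}[{Cornut--Vatsal \cite[\S2]{CV}}]\label{ratner}
Let $U$ be the lower triangular unipotent subgroup of $\SL_2(\Q_\ell)$ and let $\Gamma_1,\dots,\Gamma_r$ be cocompact lattices. Suppose that for $i\ne j$ no $U$-conjugate of $\Gamma_i$ is commensurable with $\Gamma_j$. Then the diagonal image of $U$ is dense in $\prod_i\Gamma_i\backslash\SL_2(\Q_\ell)$.
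\end{theorem}

Write $\cO_k=\Z[\vartheta]$ and use the basis $1,\vartheta$ to identify $\End(k_q)$ with $M_2(\Q_q)$. Let $\Sigma\neq\emptyset$ be a finite set of primes different from $p$. For $n=(n_q)_{q\in\Sigma}$ put $a_n:=\prod_{q\in\Sigma}\operatorname{diag}(1,q^{n_q})\in\prod_{q\in\Sigma}\GL(k_q)$. Let $C:=\prod_{q\in\Sigma}(1+q^s\cO_q)$ for some $s\ge1$.

\begin{proposition}\label{dense}
Let $b_1,\dots,b_r\in\hat k^\times$ satisfy $(b_j/b_i)_\Sigma\notin k^\times\prod_{q\in\Sigma}\Q_q^\times$ for $i\ne j$. Let $n$ run through a sequence in which every $n_q$ tends to infinity. Then the set of limit points of sequences $(b_ic_na_n)_i\in X^r$ with $c_n\in C$ contains a set of the form $\prod_iy_i\hat B^1$.
\end{proposition}

\begin{proof}
Let $m_n$ be the image of the Haar probability measure of $C$ under $c\mapsto(b_ica_n)_i$, and let $m$ be a weak limit of a subsequence. Its support consists of limit points. Fix $\ell\in\Sigma$. For $w\in\Q_\ell$ and large $n$, the measure $m_n$ is invariant under the diagonal action of $a_n^{-1}(1+\ell^{n_\ell}w\vartheta)a_n\in\GL(k_\ell)$. This element tends to $\left(\begin{smallmatrix}1&0\\w&1\end{smallmatrix}\right)$, so $m$ is $U$-invariant. Put $Z:=\{x\in\hat B^\times:x_\ell\in\Q_\ell^\times U\}$.

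\medskip\noindent{\bf Claim:} For $i\ne j$ the set $\{y:y_j\in y_iZ\}$ has $m$-measure zero.

\medskip
Granting this, choose $y=(B^\times g_i)_i$ in the support of $m$ and outside all these sets. Let $K$ be a compact open subgroup of the prime-to-$\ell$ part of $\hat B^1$. Then $y_i\hat B^1/K=\Gamma_i\backslash\SL_2(\Q_\ell)$, where $\Gamma_i=g_{i,\ell}^{-1}\Delta_ig_{i,\ell}$ for an $\ell$-arithmetic subgroup $\Delta_i$ of $B^1$. Subgroups of finite index in $\Delta_i$ span $B$ over $\Q$. If $u^{-1}\Gamma_iu$ were commensurable with $\Gamma_j$ for some $u\in U$, then $g_{i,\ell}ug_{j,\ell}^{-1}$ would normalize $B$. By Skolem--Noether it would lie in $B^\times\Q_\ell^\times$, which gives $y_j\in y_iZ$. So Theorem \ref{ratner} applies for every $K$, and $yU$ is dense in $\prod_iy_i\hat B^1$. This proves the proposition.

To prove the claim, fix a compact set $Z_0\subset Z$. Choose compact open sets $\mathcal K_1\subset\Ad^\times$ and $\mathcal K_2$ containing the reduced norms and the components outside $\Sigma$ of the elements of $Z_0$. Choose a bound $\varrho$ for their matrix entries at the primes of $\Sigma$. With $|x|$ the maximum norm and $\epsilon>0$, put
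\[
\|x\|_q:=|x|/\varrho\quad(q\ne\ell),\qquad\|x\|_\ell:=\max\big(|x|/\varrho,\ |x_{12}|/\epsilon,\ |x_{11}-x_{22}|/\epsilon\big).
\]
Let $\Omega(t)$ be the set of $x\in\hat B^\times$ with reduced norm in $\mathcal K_1$, component outside $\Sigma$ in $\mathcal K_2$, and $\|x_q\|_q\le t$ for all $q\in\Sigma$. It is compact and open, and $Z_0\subset\Omega(1)$. For $\beta\in B^\times$ put
\[
\Phi_\beta(c):=(ca_n)^{-1}\,b_i^{-1}\beta b_j\,(ca_n).
\]
The point attached to $c$ satisfies $y_j\in y_i\Omega(1)$ exactly when $\Phi_\beta(c)\in\Omega(1)$ for some $\beta$. Fix $t>1$. We make three observations.

(i) \emph{If $\epsilon$ is small, then for each $c$ and $n$ at most $c_1$ elements $\beta$ satisfy $\Phi_\beta(c)\in\Omega(t)$, where $c_1$ depends only on $\mathcal K_1$.} Given two such elements, $\beta'\beta^{-1}$ is conjugate to an element of $\Omega(t)\Omega(t)^{-1}$. Its invariant $\Trd^2/\Nrd$ is a rational number in $[0,4]$ whose denominator is bounded independently of $\epsilon$. As $\epsilon\to0$ this number tends $\ell$-adically to $4$, uniformly. So for small $\epsilon$ it equals $4$, and $\beta'\beta^{-1}\in\Q^\times$. Its square lies in $\mathcal K_1\mathcal K_1^{-1}$, which leaves finitely many possibilities. We fix such an $\epsilon$.

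(ii) \emph{For large $n$, no $\beta$ satisfies $\Phi_\beta(C)\subset\Omega(t)$.} Suppose that $\beta$ does, and put $x:=b_i^{-1}\beta b_j$. For $q\in\Sigma$, the lower left entry of $c_q^{-1}x_qc_q$ is $\det(c_q,x_q(c_q))/\N c_q$. It has absolute value $O(q^{-n_q})$ on $C$. The linear map sending $x_q$ to the quadratic form $\det(c_q,x_q(c_q))$ has the scalars as its kernel. So $x_q$ lies within $O(q^{-n_q})$ of a scalar, and its trace is bounded. Hence $x$ lies in a compact subset of $\hat B^\times$ independent of $n$, and $\beta$ lies in a fixed finite set. If one $\beta$ occurred for infinitely many $n$, then $x_q$ would be scalar for all $q\in\Sigma$. This forces $\beta\in k^\times$ and contradicts the hypothesis on $b_j/b_i$.

(iii) \emph{Let $P$ be the maximum of finitely many positive multiples of absolute values of polynomials of degree at most two on a ball in $\Q_q$. If $\sup P>t$, then $\vol\{P\le1\}\le2qt^{-1/2}\vol\{P\le t\}$.} On a ball of radius $r_0$ where $P$ exceeds $t$ somewhere, Lagrange interpolation shows that $\{P\le1\}$ does not contain three points at mutual distances greater than $t^{-1/2}r_0$. So this set has relative volume at most $2t^{-1/2}$ there. Apply this to the next larger ball around each maximal ball of $\{P\le t\}$ and sum.

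Write $c_q$ as a scalar times $1+w_q\vartheta$, so that $w_q$ is uniformly distributed in $q^s\Z_q$. Then $\|\Phi_\beta(c)_q\|_q$ is a function of $w_q$ of the kind in (iii). The other conditions defining $\Omega(t)$ do not depend on $c$. By (ii), for large $n$ and each $\beta$ satisfying them we may apply (iii) at some $q\in\Sigma$. With $c_2:=2\max\Sigma$, observation (i) gives
\[
m_n\{y_j\in y_i\Omega(1)\}\le c_2t^{-1/2}\sum_\beta\vol\{c:\Phi_\beta(c)\in\Omega(t)\}\le c_1c_2t^{-1/2}.
\]
The set on the left is open, so $m\{y_j\in y_iZ_0\}\le c_1c_2t^{-1/2}$. Let $t\to\infty$. Since $Z$ is a countable union of compact sets, the claim follows.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\paragraph{Part a).}
The formula for $\varepsilon$ is in Proposition \ref{formula}. Let $\fP_0\mid\fP$ be a prime of $L_0$. It has a single extension to $Lk_\infty$, and we fix an embedding of $Lk_\infty$ into $\Q_p^c$ defining it. For each prime of $k(\ff p^\infty)$ above $\fP_0$ choose an embedding which defines it and extends the fixed one. Let $u$ be the product of the images of $\boldsymbol\psi$ under these embeddings. Its norm to the completion of $L_{\lambda,n}$ is $\beta_n^{\gamma-1}$. Proposition \ref{h90} gives $j_{\fP_0}(\N_{L_{\lambda,n}/L_0}\beta_n)\equiv\lambda\ct\xi(u)$ modulo $p^n$. Now sum over $\fP_0$ and let $n\to\infty$.

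\paragraph{Part b).}
Give the maximal compact subgroup of $\hat k^\times$ volume $1$ and $k^\times$ the counting measure. Put
\[
Z_\chi(\phi):=\int_{\hat k^\times/k^\times}\chi(c)\,I(\phi\circ c^{-1})\,dc,\qquad\text{so that}\qquad Z_\chi(\phi\circ c)=\chi(c)Z_\chi(\phi).
\]
Let $\phi_\chi$ have the factor $\chi\one_{\cO_{k_\fq}^\times}$ at $\fq\mid\ff_\chi$ and the factor $\one_{\cO_{k_\fq}}$ at all other $\fq\neq\fp$. It lies in $\cS(\Q_p^c)$ because $\chi$ is ramified. We define $\Xi(\chi):=e^{-1}Z_\chi(\phi_\chi)$. By \eqref{xiP},
\[
e\sum_\sigma\chi(\sigma)\xi_{\sigma\fP_\iota}=|(\cO_k/\ff)^\times|\,Z_\chi(\phi_0)=Z_\chi\Big(\sum_w\chi(w)\,\phi_0\circ w^{-1}\Big),
\]
where $w$ runs through unit ideles representing $(\cO_k/\ff)^\times$. The last function arises from $\phi_\chi$ by the operators $\phi\mapsto\N\fa\cdot\phi-\phi\circ a$ and $\phi\mapsto\phi-\phi\circ\pi_\fq^{-1}$. Here $\pi_\fq$ is a uniformizer at $\fq$, and $\fq$ runs through the primes dividing $\ff$ but not $\ff_\chi$. This gives the factor $\cE(\chi)$.

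\paragraph{Part c).}
For $\chi\in\cX_S$ put $\omega:=\chi|_{\Ad^\times}$. It is a character of the finite group $(\prod_{q\in S}\Z_q^\times)/\overline{p^\Z}$, so only finitely many $\omega$ occur. Put
\[
\nu(\omega):=\min\{\ord_p(1+q\,\omega_q(q)^{-1}):q\notin S\cup\{p\}\text{ inert in }k\}<\infty.
\]
Suppose that $\nu(\omega)>0$. By Chebotarev's theorem, the mod $p$ cyclotomic character then agrees with the reduction of $\omega$ on $\Gal(\Q^c/k)$. Since $\omega_p=1$, this forces $\zeta_p\in H$, that is, $H=\Q_3(\zeta_3)$. It therefore suffices to show, for almost all $\chi$ and all surjective $\rho$, that
\begin{equation}\label{goal}
\mu(\chi)\le\ord_p\rho(\Xi(\chi))\le\mu(\chi)+\nu(\omega).
\end{equation}
Suppose that \eqref{goal} fails for an infinite sequence of distinct $\chi$, with forms $\rho_\chi$. We pass to subsequences freely.

We may assume that $\omega$ is fixed. We may also assume that there is a non-empty $\Sigma\subset S$ such that the order of $\chi|_{\cO_\ell^\times}$ tends to infinity for each $\ell\in\Sigma$, while $\chi$ has a fixed restriction to
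\[
\cT:=\Ad^\times\prod_{q\notin\Sigma}\cO_q^\times\prod_{q\notin\Sigma\text{ ramified in }k}k_q^\times .
\]
Then $\mu:=\mu(\chi)$ is fixed, because the primes of $\Sigma$ eventually contribute $0$ to \eqref{mu}.

Put $\cC:=\hat k^\times/k^\times\cT$. The map $\prod_{\ell\in\Sigma}\cO_\ell^\times/\Z_\ell^\times\to\cC$ has finite kernel and cokernel. So $\cC$ is the product of a finite group and $\prod_{\ell\in\Sigma}\Z_\ell$. Let $\tau_1=1,\tau_2,\dots,\tau_r$ represent its torsion elements. We may assume that the values $\chi(\tau_i)$ are fixed. Choose $R$ to contain these values, $\chi(\cT)$, and the $2\ell$-th roots of unity for $\ell\in\Sigma$.

The group $\{c:\chi(c)\in R\}$ is then generated by $k^\times\cT$, the $\tau_i$ and $\prod_{\ell\in\Sigma}(1+\ell^{n_\ell}\cO_\ell)$. Here the integers $n_\ell$ are determined by $\chi$ and tend to infinity. Let $\cC_n$ be the quotient of $\cC$ by the last group. For large $n$ the $\tau_i$ remain distinct in $\cC_n$.

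\medskip\noindent{\bf Claim 1:} There is a fixed function $\phi^*$ as in Section \ref{qexp} such that, for every $\rho$ and up to a power of $2$,
\begin{equation}\label{period}
\rho(\Xi(\chi))=\sum_{c\in\cC_n}\chi(c)F_{\phi^*}(ca_n).
\end{equation}

We modify $\phi_\chi$ to a function $\phi$. At $\ell\in\Sigma$ we replace $\chi\one_{\cO_\ell^\times}$ by its restriction to $\Z_\ell^\times(1+\ell^{n_\ell}\cO_\ell)$. This divides $Z_\chi$ by the index of that subgroup. At each $q\notin\Sigma\cup\{p\}$ ramified in $k$, with uniformizer $\pi$, we replace $\phi_{\chi,q}$ by $\phi_{\chi,q}+\chi(\pi)\phi_{\chi,q}\circ\pi^{-1}$. This doubles $Z_\chi$.

By \eqref{Fprop}, the function $\chi(c)F_\phi(c)$ factors through $\cC_n$. Write its integral as a sum over the ring class group of conductor $\prod\ell^{n_\ell}$. The volume of one class cancels the product of the indices, up to a factor $2$ from the units $\pm1$. The kernel of the map from the ring class group to $\cC_n$ is generated by ramified primes, so it is a $2$-group. This gives \eqref{period} with $\phi^*:=\phi\circ a_n$.

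The factors of $\phi^*$ outside $\Sigma$ are fixed. For $\ell\in\Sigma$ we have
\[
\phi^*_\ell(x+y\vartheta)=\one_{\Z_\ell^\times}(x)\one_{\Z_\ell}(y)\,\omega_\ell(x)\,\eta_\ell(y/x),\qquad\eta_\ell(s):=\chi(1+\ell^{n_\ell}s\vartheta).
\]
Since $R$ has finitely many roots of unity, $\chi$ is trivial on $1+\ell^{2n_\ell}\cO_\ell$ for large $n$. So $\eta_\ell$ is an $R$-valued character of $\Z_\ell$. It is non-trivial, for otherwise $\chi(1+\ell^{n_\ell-1}\cO_\ell)\subset\mu_\ell\subset R$. There are finitely many such characters, so we may fix $\eta_\ell$. This proves Claim 1.

\medskip
By \eqref{period}, $\Xi(\chi)$ is integral. Hence \eqref{goal} depends only on $\rho$ modulo a fixed power of $p$, and we may assume that $\rho_\chi=\rho$ is fixed. Put $F:=F_{\phi^*}$. Fix $\ell\in\Sigma$ and let $u_0:=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)\in\SL(k_\ell)$. Then
\begin{equation}\label{eigen}
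F(xu_0)=\zeta F(x),\qquad\text{where }\zeta:=\eta_\ell(1)^{-1}\text{ and }\zeta-1\in R^\times.
\end{equation}

\medskip\noindent{\bf Claim 2:} $\min_{x\in X}\ord_pF(x)=\mu$.

Let $Q$ be the set of non-split $q\notin\Sigma$ at which $\chi$ is ramified, and let $\mu_q$ be the corresponding term in \eqref{mu}. For $g\in\SL(k_q)$ put $(\nabla_gF)(x):=F(xg)-F(x)$. Suppose that a continuous function satisfies \eqref{eigen} and is $\SL(k_q)$-invariant modulo $\varpi^m$. By strong approximation it is $u_0$-invariant modulo $\varpi^m$, so it is zero modulo $\varpi^m$. Applying this successively at each $q\in Q$ gives
\[
\min_x\ord_pF(x)=\min_{(g_q)}\ \min_x\ \ord_p\Big(\prod_{q\in Q}\nabla_{g_q}F\Big)(x).
\]

For $q\in Q$ we have $\phi_q^*=\chi\one_{\cO_q\setminus q\cO_q}$. Cut $\phi_q^*\circ g^{-1}$ into pieces supported on the sets $q^i(\cO_q\setminus q\cO_q)$ and use the last formula of \eqref{Fprop}. This shows that $\nabla_g$ has the effect of replacing $\phi_q^*$ by $(\chi\circ g^{-1}-\chi)\one_{\cO_q\setminus q\cO_q}$. The values of this function have $\ord_p\ge\mu_q$. So the minimum is at least $\mu$.

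The group $\SL(k_q)$ is transitive on $k_q^\times$ and is generated by unipotent elements. Hence the valuation $\mu_q$ is attained for some unipotent $g=g_q$. Divide $\chi\circ g_q^{-1}-\chi$ by an element of $R$ of valuation $\mu_q$ and call the result $h_q$. It remains to check the hypothesis of Proposition \ref{nonzero} for $\phi^*$ with the factors $h_q\one_{\cO_q\setminus q\cO_q}$ at $q\in Q$. There are four cases.
\begin{itemize}
\item Let $q\in Q$ and take $e_2$ fixed by $g_q$. Then $h_q$ vanishes near $e_2$ and satisfies $h_q(zx)=\omega_q(z)h_q(x)$. So $s\mapsto h_q(e_1+se_2)$ has compact support and is non-zero modulo $\varpi$. Its Fourier transform is locally constant and non-zero modulo the maximal ideal, hence a unit at some non-zero point. After rescaling $e_2$, the number $W_q=\int h_q(e_1+se_2)\ee(s)\,ds$ is a unit.
\item Let $q\notin\Sigma\cup Q$ be non-split. Take $e_1=1$, and take $e_2=\vartheta$ if $q$ is inert and $e_2$ a uniformizer if $q$ is ramified. Then $W_q=1$.
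\item Let $q\notin\Sigma$ be split, so that $k_q=\Q_q\times\Q_q$. Take $e_1=(1,0)$ and $e_2=(0,q^m)$, where $q^m$ is the conductor of $\chi$ on the second factor. Only $i=0$ contributes, and $W_q$ is $1$ or a primitive Gauss sum. The latter divides $q^m$.
\item Let $q\in\Sigma$ and write $\eta_q(s)=\ee(-bs)$. With $e_1=1$ and $e_2=\vartheta/b$ we get $W_q=\vol(b\Z_q)$.
\end{itemize}
This proves Claim 2.

\medskip
Claims 1 and 2 give the lower bound in \eqref{goal}. So along our sequence $\ord_p\rho(\Xi(\chi))>\mu+\nu(\omega)$. Let $\mathfrak I\subset R$ be the ideal of elements whose valuation exceeds $\mu+\nu(\omega)$.

\medskip\noindent{\bf Claim 3:} $F$ takes values in $\mathfrak I$ above one coset of the subgroup $\Nrd(\hat k^\times)$, which has index two in $\Ad^\times/\Q_{>0}$.

Adjoin to $R[1/p]$ all roots of unity of $\ell$-power order for $\ell\in\Sigma$. As $R$ contains the $2\ell$-th roots of unity, the Galois group is $\prod_{\ell\in\Sigma}(1+\ell^{m_\ell}\Z_\ell)$, where $\ell^{m_\ell}$ is the number of $\ell$-power roots of unity in $R$. So the normalized trace to $R[1/p]$ does not decrease valuations, and it kills every value of $\chi$ which is not in $R$. Multiply \eqref{period} by the inverse of a value of $\chi$ and take this trace. We obtain
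\[
\sum_{i=1}^r\chi(\tau_i)F(\tau_ica_n)\in\mathfrak I\qquad\text{for all }c\in\hat k^\times.
\]

Fix $c_0\in\hat k^\times$. We check that $b_i:=\tau_ic_0$ satisfy the hypothesis of Proposition \ref{dense}. Otherwise some non-trivial torsion element of $\cC$ has a representative $\tau$ with $\tau_\Sigma=1$. Write $\tau^m\in\alpha\cT$ with $\alpha\in k^\times$. The component at $\ell$ shows that $\alpha\in\Q^\times$, so $\tau^m\in\cT$. Then $\tau$ has equal valuations at conjugate split primes, and hence $\tau\in\cT$. This is a contradiction.

It follows that $\sum_i\chi(\tau_i)F(x_i)\in\mathfrak I$ for all $(x_i)\in\prod_iy_i\hat B^1$. Replace $x_1$ by $x_1u_0$ and subtract. By \eqref{eigen}, $F$ takes values in $\mathfrak I$ on the fibre of $\Nrd$ through $y_1$. We may assume that $\Nrd(a_n)$ converges to some $z_0$, and then $\Nrd(y_1)\in z_0\Nrd(c_0C)$. Modulo $\mathfrak I$ the function $F$ is invariant under a compact open subgroup $K$ of $\hat B^\times$. Taking $C$ so small that $\Nrd(C)\subset\Nrd(K)$, we get the same conclusion on the fibre over $z_0\Nrd(c_0)$. Since $c_0$ is arbitrary, Claim 3 follows.

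\medskip
Finally, let $q$ be an inert prime attaining $\nu(\omega)$. Choose $g_0,\dots,g_q\in\GL(k_q)$ such that the $g_i\cO_q$ are the sublattices of index $q$ in $\cO_q$. Then $\sum_i\one_{g_i\cO_q}=\one_{\cO_q}+q\one_{q\cO_q}$, and \eqref{Fprop} gives
\[
\sum_{i=0}^qF(xg_i)=(1+q\,\omega_q(q)^{-1})F(x).
\]
Since $q$ is inert, each $g_i$ interchanges the two cosets of $\Nrd(\hat k^\times)$. With Claim 3 this shows that $\ord_pF(x)>\mu$ for all $x\in X$, which contradicts Claim 2. Hence \eqref{goal} holds for almost all $\chi$, and Theorem \ref{main} is proved. \qed

\end{document}
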